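\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\ex}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\def\vec#1{\mathbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Outage Exponents of MIMO Linear Receivers\\ under Arbitrary Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reliability of a linear receiver is set by the lower tail of its SINR. In large systems this tail has been understood only for Gaussian channels. We determine the outage probability of the Minimum Mean Square Error (MMSE) receiver to exponential order in the number $M$ of receive dimensions, at every threshold and load, for any fading or spreading distribution with finite variance. Classes of users may have different powers and non-commuting receive correlations, of finite range in general and of decaying infinite range for sub-Gaussian fading. The answer is a variational formula with two competing mechanisms. Finitely many interferers, which keep their true distribution, may align with the desired user, while all the others act only through their covariances. If the fading density of the desired user decreases with the amplitude, the exponent does not depend on the fading of the interferers. For uncorrelated channels we also obtain the zero-forcing (ZF) exponent and, for a bounded desired channel, the upper tail of the MMSE SINR. For binary spreading the ZF exponent is explicit and has a first-order phase transition, at which outage starts to be caused by a collision of codes.
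\end{abstract}

\section{Introduction}

Linear receivers, such as the minimum mean square error (MMSE) and zero-forcing (ZF) receivers, reduce a multi-antenna or code-division (CDMA) link to a set of scalar channels. Each of these is described by its signal to interference and noise ratio (SINR). If the channel stays fixed during a codeword, the SINR is a random variable, and the link is in outage when it falls below a threshold. For a reliable link the threshold lies far out in the lower tail.

The center of the SINR distribution is well understood for general channel entries. When the numbers of users and of receive dimensions grow proportionally, the SINR approaches a deterministic value that depends only on second moments \cite{TseHanly,VerduShamai}. Its fluctuations are Gaussian, with a variance that also involves a fourth moment \cite{TseZeitouni,Liang,Kammoun}. A Gaussian approximation is likewise available for the mutual information of correlated non-Gaussian channels \cite{LiLiuPan}. Such limit theorems do not determine small outage probabilities, and neither do distributions fitted to a few moments \cite{LiPaul}.

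The tails have been computed for Rayleigh fading. Without receive correlation there is an exact formula \cite{Gao} and a Coulomb gas analysis \cite{Tails}. The work closest to ours is that of Moustakas and Kazakopoulos \cite{MK}. They related the moment generating function of the SINR to a difference of two mutual informations, and derived a large deviations approximation for correlated Rayleigh channels. All three methods use the Gaussian law of the channel. They leave out Nakagami fading, shadowing, and the binary spreading sequences for which the large-system theory was first developed.

Large deviations of non-Gaussian random matrices are in general not universal. For sample covariance matrices, with CDMA in mind, the extreme eigenvalues were treated in \cite{Fey} when the number of users is small compared with the code length. The largest eigenvalue of a sub-Gaussian Wigner matrix was treated in \cite{GH,AGH,CDG}. Its rate function can depend on the whole entry distribution and need not be convex. For regularized regression, of which the MMSE receiver is an instance, a replica calculation of large deviations appears in \cite{Bartolucci}. To our knowledge, the outage exponent at positive load has not been found for binary spreading, let alone for a general distribution.

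In this paper we find it, assuming only a finite variance. The main result is Theorem \ref{th:main}. It states that, at exponential scale, all but finitely many interferers may be replaced by a deterministic covariance matrix with one adjustable power per class of users, at an explicit cost. The remaining interferers can collide with the desired user, and only they retain their distribution. This gives single-letter exponents for uncorrelated and clustered arrays, and the existence of the exponent for stationary arrays. For binary spreading the ZF exponent is not convex, so it cannot be obtained as the Legendre transform of a limiting log-moment generating function.

The proof combines an exact identity for Gaussian interferers with a replacement principle for exponentially rare events. The latter builds on three known ideas. Splitting an optimizer into a localized and a delocalized part is central in \cite{AGH,CDG}. Applying Lindeberg's method to a smoothed minimum is a standard way to prove universality of typical values \cite{Chatterjee,Korada,MontanariSaeed}. Random rounding was used to construct nets for heavy-tailed matrices in \cite{Livshyts}. Here we make the Lindeberg error multiplicative, so that it controls the whole lower tail, and we use a resampling argument to avoid higher moments.

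{\em Outline:}
Section \ref{sec:model} defines the channel and the two receivers. Section \ref{sec:results} states the results, Section \ref{sec:binary} evaluates them for binary spreading, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:gauss} treats Gaussian interferers and Appendix \ref{app:replace} proves the replacement principle. Appendices \ref{app:main}--\ref{app:upper} deduce the remaining statements.

\section{Channel Model}
\label{sec:model}

We work over $\FF=\mathbb{C}$ or $\FF=\mathbb{R}$, and set $\kappa=1$ or $\kappa=1/2$, respectively. The receiver has $M$ antennas, or chips, and observes
\begin{equation}
\vec y=\sum_{j=0}^N \vec h_j x_j+\vec z,\qquad \vec h_j=\frac{1}{\sqrt M}\vec A_{k(j)}\vec g_j .
\end{equation}
The symbols $x_j$ are uncorrelated with unit variance, and $\vec z$ is standard Gaussian noise. User $0$ is the desired user and forms class $k(0)=0$. The interferers fall into a fixed number $K$ of classes. Class $k$ has $N_k$ users, and $N_k/M\to n_k\in(0,\infty)$. The deterministic $M\times M$ matrices $\vec A_k$ have norms bounded uniformly in $M$. The matrix $\vec R_k=\vec A_k\vec A_k^\dagger$ combines the power and the receive correlation of class $k$. We write $\vec G=[\vec g_0,\ldots,\vec g_N]$, $\vec H=[\vec h_0,\ldots,\vec h_N]$ and $\vec H_0=[\vec h_1,\ldots,\vec h_N]$.

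The entries $g_{ij}$ of $\vec G$ are independent, with laws $\mu_{k(j)}$ that do not depend on $M$. The law $\mu_0$ has a finite second moment and any mean. For $k\ge1$ the law $\mu_k$ is {\em normalized}: it has mean zero and variance one, and $\ex g^2=0$ in the complex case. Gaussian laws give the model of \cite{MK}.

For non-Gaussian interferers we assume that the correlation is local, in one of two senses. Call a matrix $m$-banded if its $(i,i')$ entry vanishes for $|i-i'|>m$.
\begin{itemize}
\item[(C1)] The $\vec A_k$ are $m$-banded for some fixed $m\ge0$.
\item[(C2)] The $\mu_k$ are sub-Gaussian. For each $\eta>0$ there is an $m$, independent of $M$, such that every $\vec A_k$ is within $\eta$ of an $m$-banded matrix in operator norm.
\end{itemize}
Condition (C2) includes Toeplitz matrices with continuous symbols, and in particular exponential correlation. Remark \ref{rem:dense} shows that locality cannot simply be dropped.

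The {\em white model} is the case $K=1$, $\vec A_0=\vec A_1=\sqrt\rho\,\vec I_M$, with SNR $\rho$ and load $n=n_1$.

\subsection{MMSE Receiver}

With $\vec L=\vec I_M+\vec H_0\vec H_0^\dagger$, the MMSE SINR of user $0$ is
\begin{equation}\label{eq:mmse}
\gamma=\vec h_0^\dagger\vec L^{-1}\vec h_0=\min_{\vec a\in\FF^{N+1}:\,a_0=1}\left\{|\vec H\vec a|^2+|\vec a|^2-1\right\},
\end{equation}
where $|\cdot|$ is the Euclidean norm. The second form follows by completing the square. Thus outage occurs when a combination of interferers with small coefficients imitates the desired user.

\subsection{ZF Receiver}

For $N<M$, the ZF SINR is the squared distance from $\vec h_0$ to the span of the interferers,
\begin{equation}
\gamma_{zf}=\min_{\vec a:\,a_0=1}|\vec H\vec a|^2 .
\end{equation}
It equals $1/[(\vec H^\dagger\vec H)^{-1}]_{00}$ whenever $\vec H$ has full column rank.

\section{Results}
\label{sec:results}

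We begin with Gaussian interferers, and then pass to general ones. For $\vec q\in(0,\infty)^K$ put
\begin{equation}
\vec T(\vec q)=\Big(\vec I_M+\sum_{k=1}^K q_k\vec R_k\Big)^{-1}.
\end{equation}
Our first result trades the random matrix $\vec L$ for $K$ scalar random variables. It is exact in every dimension.

\begin{lemma}[Duality]\label{lem:dual}
Let $\vec g_1,\ldots,\vec g_N$ be standard Gaussian. Let $\hat q_k=M^{-1}\sum_{j:k(j)=k}|\xi_j|^2$, where the $\xi_j\in\FF$ are independent standard Gaussians. For every $\vec u\in\FF^M$ and every Borel function $f\ge0$,
\begin{equation}\label{eq:dual}
\ex\left[f(\vec u^\dagger\vec L^{-1}\vec u)(\det\vec L)^{-\kappa}\right]
=\ex\left[f(\vec u^\dagger\vec T(\hat{\vec q})\vec u)(\det\vec T(\hat{\vec q}))^{\kappa}\right].
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:gauss}.
\end{proof}

\subsection{Gaussian Interferers}

The determinant on the left of (\ref{eq:dual}) fluctuates too little to affect an exponent. The right side leads to the cost function
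\begin{equation}\label{eq:Psi}
\Psi(\vec q)=\kappa\left[\sum_{k=1}^K\Big(q_k-\frac{N_k}{M}\ln q_k\Big)-\frac1M\ln\det\vec T(\vec q)\right]-\Psi_0,
\end{equation}
where the constant $\Psi_0$ is chosen so that $\min\Psi=0$. A minimizer satisfies $q_k=N_k/(M+\tr\vec R_k\vec T(\vec q))$. These are the usual fixed-point equations for the typical SINR.

\begin{proposition}[Both Tails for Gaussian Interferers]\label{prop:gauss}
Let the interferers be Gaussian, with arbitrary $\vec A_k$ of bounded norm, and let $\eps>0$. For all large $M$, all $\vec u\in\FF^M$ and all closed half-lines $I$, each of the two numbers
\begin{equation}
\prob\left(\vec u^\dagger\vec L^{-1}\vec u\in I\right),\qquad
\sup\left\{e^{-M\Psi(\vec q)}:\ \vec u^\dagger\vec T(\vec q)\vec u\in I\right\}
\end{equation}
is at most $e^{\eps M}$ times the other plus $e^{-M/\eps}$. An empty supremum is zero.
\end{proposition}
\begin{proof}
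See Appendix \ref{app:gauss}.
\end{proof}

\subsection{Outage Probability for Arbitrary Fading}

Select $d$ interferers from each class. For a vector $\vec c$ of coefficients indexed by these users, let $\vec u_{\vec c}=\vec h_0+\sum_j c_j\vec h_j$. Define
\begin{equation}\label{eq:Pbar}
\overline P_d(x)=\sup_{\vec c\in\FF^{dK},\ \vec q\in(0,\infty)^K}
e^{-M\Psi(\vec q)}\,\prob\left(|\vec c|^2+\vec u_{\vec c}^\dagger\vec T(\vec q)\vec u_{\vec c}\le x\right).
\end{equation}
This expression involves only finitely many channel vectors, and no inverse of a random matrix.

\begin{theorem}[Outage Probability]\label{th:main}
Assume (C1) or (C2). For every threshold $x>0$ and every $\eps>0$ there is a finite $d$ such that, for all large $M$,
\begin{equation}\label{eq:main}
e^{-\eps M}\,\overline P_d(x-\eps)-e^{-M/\eps}\ \le\ \prob(\gamma\le x)\ \le\ e^{\eps M}\,\overline P_d(x+\eps)+e^{-M/\eps}.
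\end{equation}
The lower bound holds for every fixed $d$.
\end{theorem}
\begin{proof}
See Appendices \ref{app:replace} and \ref{app:main}.
\end{proof}

\begin{remark}
The variables in (\ref{eq:Pbar}) correspond to two causes of outage. Through $\vec q$, a whole class leans slightly towards the desired user and acts as if its power had changed. The cost $\Psi$ is the same for all fading laws. Through $\vec c$, a few users become strongly correlated with the desired user. We call this a collision. Its cost depends on the full distributions.
\end{remark}

\begin{remark}\label{rem:dense}
The theorem is false for general dense $\vec A_k$. Let $\mu_0$ be the point mass at $1$, and let $\vec A_0$ be an orthogonal matrix for which $\vec h_0$ is the first coordinate vector. Take $K=1$, $\vec A_1=\vec I_M$ and $\pm1$ interferers. Then $\gamma=[\vec L^{-1}]_{11}\ge1/L_{11}=1/(1+N/M)$ surely. Yet $\overline P_0(x)\ge e^{-C(x)M}$ for every $x>0$.
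\end{remark}

For many common fading laws collisions are never the cheaper cause.

\begin{corollary}[Universality]\label{cor:univ}
Suppose that $\mu_0$ has a density which is a non-increasing function of $|g|$. Then $\overline P_d=\overline P_0$ for all $d$. In particular, the bounds (\ref{eq:main}) do not depend on $\mu_1,\ldots,\mu_K$.
\end{corollary}
\begin{proof}
Fix the selected interferers. The event in (\ref{eq:Pbar}) confines $\vec g_0$ to a translate of the symmetric convex set $\{\vec g_0:\vec h_0^\dagger\vec T(\vec q)\vec h_0\le x\}$. The law of $\vec g_0$ is a mixture of uniform laws on products of centered discs or intervals. By Anderson's inequality \cite{Anderson}, a symmetric log-concave law gives a symmetric convex set at least as much mass as any of its translates. Hence $\vec c=0$ is optimal.
\end{proof}

This covers Rayleigh fading, Rayleigh fading with independent shadowing at each antenna, and Nakagami fading with uniform phase and parameter at most one. For a Rayleigh desired user, the outage probability therefore has the exponential order of the all-Rayleigh channel of \cite{MK}, whatever the fading of the interferers.

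\subsection{Evaluation of the Outage Exponent}

For an integrable random variable $Y\ge0$, the Cram\'er function of its lower tail is \cite{DZ}
\begin{equation}\label{eq:cramer}
\Lambda(Y;y)=\sup_{s\ge0}\left\{-sy-\ln\ex e^{-sY}\right\}=\min\left\{D(\nu\|\prob):\ex_\nu Y\le y\right\},
\end{equation}
where $D$ is relative entropy. Consider an array of identical independent clusters of $b$ antennas. That is, $\vec A_k$ is block diagonal with $\lfloor M/b\rfloor$ copies of a fixed $b\times b$ matrix $\vec B_k$, padded with zeros. Let $\vec T_b$ and $\psi$ be defined like $\vec T$ and $\Psi$, with $\vec B_k$, $b$, $n_k$ in place of $\vec A_k$, $M$, $N_k/M$. With the $\vec g_j$ now of length $b$, put
\begin{align}
Y_{\vec c,\vec q}&=\frac1b\Big|\vec T_b(\vec q)^{1/2}\Big(\vec B_0\vec g_0+\sum_jc_j\vec B_{k(j)}\vec g_j\Big)\Big|^2,\\
E_b(x)&=\inf_{d,\vec c,\vec q}\left\{\psi(\vec q)+\frac1b\Lambda\left(Y_{\vec c,\vec q};\,x-|\vec c|^2\right)\right\}.\label{eq:Eb}
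\end{align}

\begin{proposition}[MMSE Exponent]\label{prop:limit}
\begin{enumerate}
\item For a clustered array with $\sum_{k\ge1}\vec B_k\vec B_k^\dagger$ positive definite, $E_b$ is finite and continuous on $(0,\infty)$, and for every $x>0$
\begin{equation}\label{eq:limit}
\lim_{M\to\infty}-\frac1M\ln\prob(\gamma\le x)=E_b(x).
\end{equation}
\item Let the $\vec A_k$ be banded Toeplitz matrices with fixed coefficients, and let $\vec B_k$ be their leading $b\times b$ blocks. For all but countably many $x>0$, the limit in (\ref{eq:limit}) exists in $[0,\infty]$ and equals $\lim_{b\to\infty}E_b(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:limit}.
\end{proof}

In the white model, write $\Lambda_{\vec c}(y)=\Lambda(|g_0+\sum_jc_jg_j|^2;y)$ with independent scalars $g_0\sim\mu_0$ and $g_j\sim\mu_1$. The exponent becomes
\begin{equation}\label{eq:white}
E(x)=\inf_{d,\vec c,q}\left\{\psi(q)+\Lambda_{\vec c}\big((x-|\vec c|^2)(q+\rho^{-1})\big)\right\},\qquad
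\psi(q)=\kappa\left[q-n\ln q+\ln(1+\rho q)\right]-\psi_0 .
\end{equation}

\begin{remark}
For a complex Rayleigh desired user we may take $\vec c=0$, and $\Lambda_0(y)=y-1-\ln y$ for $y\le1$. Below the typical SINR the optimum is $q=n/(1+x)$, and $E(x)=x/\rho-\ln x+n\ln(1+x)+\text{const}$. Up to the normalization of $\rho$, this is the exponent found in \cite{Tails,MK}.
\end{remark}

\subsection{ZF Exponent and Upper Tail}

The last two results concern the white model. The ZF SINR is proportional to the desired power and does not depend on the other powers, so there we set $\rho=1$. For $0<v<1$ let
\begin{equation}
\Delta(v)=\kappa\left[(1-n)\ln\frac{1-n}{v}+n\ln\frac{n}{1-v}\right].
\end{equation}

\begin{proposition}[ZF Exponent]\label{prop:zf}
In the white model with $\mu_0=\mu_1$, $n<1$ and $\rho=1$, for every $x>0$,
\begin{equation}\label{eq:zf}
\lim_{M\to\infty}-\frac1M\ln\prob(\gamma_{zf}\le x)=E_{zf}(x):=\inf_{d,\vec c,\,0<v<1}\left\{\Delta(v)+\Lambda_{\vec c}(x/v)\right\}.
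\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:zf}.
\end{proof}

\begin{proposition}[Upper Tail]\label{prop:upper}
In the white model let $\mu_0$ have bounded support, and put $\Lambda^+(y)=\sup_{s\ge0}\{sy-\ln\ex e^{s|g_0|^2}\}$. For every normalized $\mu_1$ and every $x>0$,
\begin{equation}\label{eq:upper}
\lim_{M\to\infty}-\frac1M\ln\prob(\gamma\ge x)=\inf_{q>0}\left\{\psi(q)+\Lambda^+\big(x(q+\rho^{-1})\big)\right\}.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

\section{Application to Binary Spreading}
\label{sec:binary}

We now take the real white model with equiprobable $\pm1$ chips and $n<1$. The cost per chip of a correlation $r$ between two codes is
\begin{equation}
J(r)=\frac{1+r}{2}\ln(1+r)+\frac{1-r}{2}\ln(1-r)=\sum_{l\ge1}\frac{r^{2l}}{2l(2l-1)}.
\end{equation}
Let $\Delta_+(v)=\Delta(v)$ for $v<1-n$, and $\Delta_+(v)=0$ for $1-n\le v\le\infty$.

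\begin{corollary}[Collision Transition]\label{cor:binary}
For binary spreading,
\begin{equation}\label{eq:binary}
E_{zf}(x)=\min_{0\le r\le1}\left\{J(r)+\Delta_+\Big(\frac{x}{1-r^2}\Big)\right\}.
\end{equation}
There is an $x_c\in(0,1-n)$ such that $r=0$ is the only minimizer for $x>x_c$, while every minimizer has $r^2>n$ for $x<x_c$. The exponent has a concave corner at $x_c$.
\end{corollary}
\begin{proof}
Let $\nu$ be admissible in (\ref{eq:cramer}) for $\Lambda_{\vec c}(y)$, with $y\le1$, and let $\bar g=\ex_\nu[g_0|g_1,\ldots,g_d]$. Then $y\ge1-\ex_\nu\bar g^2$, and the chain rule gives $D(\nu\|\prob)\ge\ex_\nu J(\bar g)$. Since $J$ is convex and increasing in $r^2$,
\begin{equation}\label{eq:J}
\Lambda_{\vec c}(y)\ge J\big(\sqrt{1-y}\big).
\end{equation}
Equality is attained by one interferer with correlation $r=\sqrt{1-y}$ and coefficient $-r$. This proves (\ref{eq:binary}).

The function $-v\Delta_+'(v)=\frac12(1-n-\frac{nv}{1-v})$ decreases strictly from $(1-n)/2$ to $0$ on $(0,1-n)$. Hence for $r>0$ the gain $\Delta_+(x)-\Delta_+(x/(1-r^2))$ is strictly decreasing in $x\in(0,1-n)$. For $0<r^2\le n$ the gain is at most
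\[
\frac{1-n}{2}\ln\frac1{1-r^2}\le\frac{r^2}{2}<J(r),
\]
so such $r$ are never optimal. As $x\to0$, the gain at $r=1$ exceeds $J(1)=\ln2$. As $x\to1-n$, it tends to zero uniformly in $r$. This gives a unique threshold $x_c$. There the optimal branch with $r^2>n$ is strictly less steep than the branch $r=0$, which gives the corner.
\end{proof}

For example, at load $n=1/2$ the transition occurs at $x_c\approx0.02$, about $14$ dB below the typical SINR, and the optimal correlation jumps from $0$ to about $0.98$.

For the MMSE receiver one colliding user is not always enough.

\begin{corollary}[Outage Floor]
For binary spreading and a fixed threshold $x$, the exponent (\ref{eq:white}) is at most $\lceil1/x\rceil\ln2$ at every SNR. Moreover,
\begin{equation}
\lim_{\rho\to\infty}E(x)=\begin{cases}\ln2,&x\ge1,\\ \ln4,&1/2\le x<1.\end{cases}
\end{equation}
If (\ref{eq:white}) is restricted to $d<1/x$, its value tends to infinity with $\rho$.
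\end{corollary}
\begin{proof}
For the upper bound, let $d=\lceil1/x\rceil$ codes coincide with the desired one, take $c_j=-1/d$, and let $q$ minimize $\psi$.

For the lower bounds, comparison with $q=1/\rho$ gives $\psi(q)\ge\frac{1-n}{2}\ln(\rho q)-O(1)$. A bounded cost therefore forces $\rho q=O(1)$, so that the argument of $\Lambda_{\vec c}$ in (\ref{eq:white}) is $O(1/\rho)$. By (\ref{eq:J}) the cost is then at least $\ln2-o(1)$.

Let $x<1$ and $W=\sum_jc_jg_j$, with $|\vec c|^2\le x$. The event $|g_0+W|<1-\sqrt x$ has probability $1-o(1)$ under any admissible $\nu$. Under $\prob$ its probability is at most $\prob(W>|\vec c|)$. Keller and Klein \cite{KK} proved that $\prob(|W|\le|\vec c|)\ge1/2$, so this is at most $1/4$. Thus the cost is at least $\ln4-o(1)$.

Finally, if $dx<1$ then $|g_0+W|\ge1-\sqrt{dx}$ surely, so the cost cannot stay bounded.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

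We have determined the outage probability of the MMSE receiver to exponential order, for locally correlated channels with any finite-variance fading. The distribution of the interferers enters only through finitely many colliding users, and not at all when the fading density of the desired user decreases with the amplitude. With binary codes, collisions produce a first-order transition and an outage floor that the Gaussian model does not show. Our results concern exponents. Prefactors, which \cite{MK} derived for Rayleigh fading, remain to be found for other laws. The ZF exponent and the upper tail for correlated non-Gaussian interferers also remain open.

\appendices

\section{Proof of Lemma \ref{lem:dual} and Proposition \ref{prop:gauss}}
\label{app:gauss}

Consider $\vec v=\vec z+\sum_{j\ge1}\xi_j\vec h_j$, with $\vec z$, the $\xi_j$ and $\vec H_0$ independent. Given $\vec H_0$, this vector is centered Gaussian with covariance $\vec L$. Given the $\xi_j$, it is centered Gaussian with covariance $\vec T(\hat{\vec q})^{-1}$. We obtain two expressions for its density. Both are continuous, since both covariances are at least $\vec I_M$. Equating them at $\sqrt{s/\kappa}\,\vec u$ gives (\ref{eq:dual}) for $f(x)=e^{-sx}$ and all $s\ge0$. A finite measure on $[0,\infty)$ is determined by its Laplace transform, so Lemma \ref{lem:dual} follows.

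For Proposition \ref{prop:gauss}, let $\omega=(\det\vec L)^{-\kappa}/\ex(\det\vec L)^{-\kappa}$. The gradient of $\ln\det\vec L$ with respect to $\vec H_0$ is $2\vec L^{-1}\vec H_0$, whose Frobenius norm is at most $\sqrt M$. Hence $\ln\det\vec L$ is a Lipschitz function of $\vec G$ with a constant independent of $M$. Gaussian concentration \cite{Vershynin} gives $\ex\omega^2\le C$ and $\prob(|\ln\omega|>\eps M/2)\le e^{-c\eps^2M^2}$ for large $M$. Reweighting by $\omega$ therefore changes any probability by at most a factor $e^{\eps M/2}$ and an additive term $Ce^{-c\eps^2M^2/2}$.

The density of $\hat q_k$ is proportional to $q^{\kappa N_k-1}e^{-\kappa Mq}$. By Lemma \ref{lem:dual}, the reweighted probability of $\{\vec u^\dagger\vec L^{-1}\vec u\in I\}$ is exactly
\begin{equation}\label{eq:laplace}
\frac{\int_\Omega e^{-M\Psi}\,d\vec t}{\int_{\mathbb{R}^K}e^{-M\Psi}\,d\vec t},\qquad t_k=\ln q_k,\qquad\Omega=\{\vec t:\vec u^\dagger\vec T(\vec q)\vec u\in I\}.
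\end{equation}
Uniformly in $M$, the function $\Psi$ is locally Lipschitz in $\vec t$ and satisfies $\Psi\ge c|\vec t|-C$. So the denominator lies between $cM^{-K}$ and $C$, and the numerator is at most $C\exp(-(M-1)\inf_\Omega\Psi)$.

The form $\vec u^\dagger\vec T(\vec q)\vec u$ is non-increasing in each $q_k$. Every point of $\Omega$ is therefore a corner of a cube of side $1/M$ inside $\Omega$. If $\Psi\le2/\eps$ at that point, the numerator is at least $c_\eps M^{-K}e^{-M\Psi}$. Points with $\Psi>2/\eps$ are covered by the additive error. This proves the proposition. \qed

\section{The Replacement Principle}
\label{app:replace}

Let $S$ be a set of users, containing $0$ unless $\mu_0$ is normalized. Let $\vec H^S$ be obtained from $\vec H$ by replacing $\vec g_j$ with an independent standard Gaussian vector for each $j\notin S$. For $\cA\subset\FF^{N+1}$ and $\eta>0$, let $\cA^\eta$ consist of the points obtained by rounding each real coordinate of a point of $\cA$, up or down, to a multiple of $1/\lceil\sqrt M/\eta\rceil$. A coordinate equal to $1$ is left unchanged.

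\begin{lemma}[Replacement]\label{lem:replace}
Assume (C1). Given $B\ge1$ and $0<\eps\le1$, there are $\eta,\delta>0$ and $M_0$ with the following property. Let $M\ge M_0$, and let $\cA$ be a compact subset of the ball $|\vec a|\le B$. Let $\phi$ be a real function, bounded by $B$ and $B$-Lipschitz on the $1$-neighborhood of $\cA$. Then rounding moves points by at most $\eps$, and
\begin{equation}\label{eq:replace}
\prob\left(\exists\,\vec a\in\cA:|\vec H'\vec a|^2\le\phi(\vec a)\right)
\le e^{\eps M}\prob\left(\exists\,\vec a\in\cA^\eta:|\vec H''\vec a|^2\le\phi(\vec a)+\eps\right)+e^{-M/\eps}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $(\vec H',\vec H'')$ is $(\vec H,\vec H^S)$ or $(\vec H^S,\vec H)$, and $|a_j|\le\delta$ for all $\vec a\in\cA$ and $j\notin S$.
\item[(b)] $\vec H'$ and $\vec H''$ are built from $\vec G$ with two families of $m$-banded matrices $\vec A_k$ that agree outside a set of $\delta M$ rows.
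\end{itemize}
The constants depend on the matrices $\vec A_k$ only through $m$ and the bound on their norms.
\end{lemma}

\begin{proof}
For either matrix, let $\vec y_i(\vec a)\in\FF^{K+1}$ have the components $y_{ik}=\sum_{j:k(j)=k}a_jg_{ij}$. It depends only on row $i$ of the underlying matrix $\vec G$. Define the residuals
\[
r_i(\vec a)=\sqrt M(\vec H\vec a)_i=\sum_{k=0}^K\sum_{i'\in W_i}[\vec A_k]_{ii'}\,y_{i'k}(\vec a),\qquad W_i=\{i':|i-i'|\le m\}.
\]
There is a constant $C_1$ such that, for $|\vec a|\le B+1$,
\begin{equation}\label{eq:C1}
\ex|\vec y_i|^2\le C_1,\qquad|r_i|^2\le C_1\sum_{i'\in W_i}|\vec y_{i'}|^2 .
\end{equation}
We use a truncated energy and its minimum over the grid:
\[
U(\vec a)=\frac1M\sum_{i=1}^M\min\{|r_i(\vec a)|^2,\tau\},\qquad V=\min_{\vec a\in\cA^\eta}\{U(\vec a)-\phi(\vec a)\}.
\]
Write $V'$ and $V''$ for the values of $V$ for $\vec H'$ and $\vec H''$, and put $\eps'=\eps/6$. We choose $\eta$ in Step 1, then $\tau$ in Step 2, then $\delta$ in Step 3.

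{\em Step 1: Rounding.}
By the weak law of large numbers, a row of $\vec G$ has squared norm above $3N$ with probability tending to zero. This is uniform in $S$, since a mixed row is dominated by an original row together with a Gaussian row. The rows are independent. So for any fixed $\tau$ and large $M$, outside an event of probability $e^{-2M/\eps}$, at most $\eps'M/\tau$ windows $W_i$ contain such a row. For all other $i$, row $i$ of $\sqrt M\vec H'$ has squared norm at most $C_2M$, where $C_2$ does not depend on $\tau$.

Fix such a matrix, and a point $\vec a\in\cA$ with $|\vec H'\vec a|^2\le\phi(\vec a)$. Round its real coordinates independently at random, preserving their means. The result $\tilde{\vec a}$ satisfies $|\tilde{\vec a}-\vec a|\le C\eta$. For the non-exceptional $i$, the average of $|r_i(\tilde{\vec a})|^2$ over the rounding is at most $|r_i(\vec a)|^2+C_2\eta^2$. Hence some rounding has
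\[
U(\tilde{\vec a})\le\phi(\vec a)+C_2\eta^2+\eps'.
\]
Choose $\eta$ so that $C_2\eta^2\le\eps'$ and $BC\eta\le\eps'$. This choice does not involve $\tau$. The left side of (\ref{eq:replace}) is then at most
\begin{equation}\label{eq:step1}
\prob(V'\le3\eps')+e^{-2M/\eps}.
\end{equation}
After rescaling, $\cA^\eta$ consists of integer points in a ball of radius $O(\sqrt M)$ in dimension proportional to $M$. A volume bound gives $\#\cA^\eta\le e^{C_3M}$, with $C_3$ independent of $\tau$.

{\em Step 2: Removing the truncation.}
Let $p$ be the probability on the right side of (\ref{eq:replace}). We show that, for $\tau$ large,
\begin{equation}\label{eq:step2}
\prob(V''\le5\eps')\le2e^{\eps M/4}p+e^{-3M/\eps}.
\end{equation}
Choose $\theta>0$ so small that $2C_1^2(2m+1)^2\theta\le\eps'/2$, and that there are at most $e^{\eps M/4}$ sets of at most $(2m+1)\theta M$ rows. Call row $i$ {\em large} for $\vec a$ if $|\vec y_i(\vec a)|>y_*$. By (\ref{eq:C1}) and independence, the probability that some $\vec a\in\cA^\eta$ has more than $\theta M$ large rows is at most $e^{C_3M}2^M(C_1/y_*^2)^{\theta M}$. Choose $y_*$ so that this is at most $e^{-3M/\eps}$.

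Let $\mathcal E$ be the event that no such point exists and $V''\le5\eps'$. On $\mathcal E$, select a minimizer $\vec a$ by a fixed rule. Call residual $i$ {\em saturated} if $|r_i(\vec a)|^2>\tau$. Since $U(\vec a)\le B+1$, at most $(B+1)M/\tau$ residuals are saturated. If $\tau>C_1(2m+1)y_*^2$, the window of each of them contains a large row.

Split the large rows into maximal chains with successive gaps at most $2m$. Each window meets at most one chain. Let $\mathcal J$ be the union of the intervals spanned by those chains that meet the window of a saturated residual. Then $\mathcal J$ consists of at most $(B+1)M/\tau$ intervals and has at most $(2m+1)\theta M$ rows. By maximality of the chains, no row outside $\mathcal J$ within distance $2m$ of $\mathcal J$ is large.

Now resample the rows in $\mathcal J$ independently, keeping $\vec a$ fixed. With conditional probability at least $1/2$, the new rows satisfy $\sum_{i\in\mathcal J}|\vec y_i|^2\le2C_1\#\mathcal J$. A residual whose window misses $\mathcal J$ is unchanged and unsaturated. By (\ref{eq:C1}), the other residuals contribute at most
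\[
\frac{C_1(2m+1)}{M}\left[2C_1\#\mathcal J+4m\,y_*^2\,\frac{(B+1)M}{\tau}\right]
\]
to $|\vec H''\vec a|^2$. Choose $\tau$ so large that this is at most $\eps'$. The resampled matrix then has $|\vec H''\vec a|^2\le\phi(\vec a)+\eps$.

Resampling a deterministic set $\mathcal J_0$ of rows preserves the law of the matrix. Therefore $\prob(\mathcal E,\ \mathcal J=\mathcal J_0)\le2p$. Summing over $\mathcal J_0$ proves (\ref{eq:step2}).

{\em Step 3: Exchanging the rows.}
We show that, for $\delta$ small,
\begin{equation}\label{eq:step3}
\prob(V'\le3\eps')\le e^{\eps M/2}\left[\prob(V''\le5\eps')+e^{-3M/\eps}\right].
\end{equation}
In case (b) this follows from $|V'-V''|\le\delta\tau$. In case (a), set $\lambda=C_3/\eps'$ and $t=3/(\eps\eps')$, and define
\[
F=-\frac1\lambda\ln\sum_{\vec a\in\cA^\eta}e^{-\lambda M(U(\vec a)-\phi(\vec a))},\qquad\Theta=e^{-t(F-3\eps'M)_+}.
\]
Since $M(V-\eps')\le F\le MV$, we have
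\[
1\{V\le3\eps'\}\le\Theta\le1\{V\le5\eps'\}+e^{-3M/\eps}.
\]
It thus suffices to show that changing the law of one row, with all other rows fixed, changes $\ex\Theta$ by a factor of at most $e^{\eps/2}$.

Row $i$ enters at most $2m+1$ residuals. Their contribution to $MU(\vec a)$ has the form $\ell_{\vec a}(\vec y_i(\vec a))$. The function $\ell_{\vec a}$ takes values in $[0,(2m+1)\tau]$, and its Lipschitz constant is bounded independently of $\vec a$, $M$ and the other rows. Let $F_0$ and $\Theta_0$ be the values of $F$ and $\Theta$ with these residuals omitted. Then
\[
F=F_0-\frac1\lambda\ln Z,\qquad Z=\sum_{\vec a\in\cA^\eta}\pi(\vec a)e^{-\lambda\ell_{\vec a}(\vec y_i(\vec a))}\in[z_0,1],
\]
where $z_0=e^{-\lambda(2m+1)\tau}$, and $\pi$ is a probability vector that does not depend on row $i$. Hence $\Theta=\Theta_0\chi(Z)$. Whatever the value of $F_0$, the function $\chi$ takes values in $[e^{-t(2m+1)\tau},1]$ and has Lipschitz constant at most $t/(\lambda z_0)$. Because $\chi$ is bounded below, it is enough to show that the change in $\ex\chi(Z)$ tends to zero with $\delta$, uniformly.

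Such functions $\chi$ are approximated to any given accuracy by Bernstein polynomials of a fixed degree with bounded coefficients. So we need only compare $\ex Z^l$ for each fixed $l$. This moment is an average, over $\vec a^1,\ldots,\vec a^l\in\cA^\eta$, of expectations of uniformly bounded and uniformly Lipschitz functions of $(\vec y_i(\vec a^1),\ldots,\vec y_i(\vec a^l))$. By mollification we may assume that these functions have three bounded derivatives.

Put $\boldsymbol\alpha_j=(a_j^1,\ldots,a_j^l)$. Then $\sum_j|\boldsymbol\alpha_j|^2\le l(B+1)^2$, and $|\boldsymbol\alpha_j|\le2\delta\sqrt l$ for $j\notin S$ and large $M$. Replace the entries $g_{ij}$, $j\notin S$, one at a time. The first two moments match, so Taylor's formula bounds the total change by
\[
C\sum_{j\notin S}|\boldsymbol\alpha_j|^2\ \max_\mu\ex_\mu\left[|g|^2\min\{1,\delta|g|\}\right].
\]
Here $\mu$ ranges over the finitely many laws involved, including the Gaussian one. The bound tends to zero with $\delta$ by dominated convergence. This proves (\ref{eq:step3}).

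Combining (\ref{eq:step1}), (\ref{eq:step3}) and (\ref{eq:step2}) gives (\ref{eq:replace}).
\end{proof}

In the remaining proofs we chain finitely many inequalities of this type. Each is available for arbitrarily small $\eps$, so polynomial factors and constant multiples of $\eps$ are absorbed by renaming $\eps$.

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

First assume (C1). Let $S$ consist of user $0$ and $d$ users of each class. Let $\vec H_G$ be the matrix of the Gaussian columns of $\vec H^S$, and let $\vec L_G=\vec I_M+\vec H_G\vec H_G^\dagger$. Write $\vec a=(1,\vec c,\vec a')$, with $\vec a'$ indexed by the Gaussian users. For fixed $\vec c$,
\begin{equation}\label{eq:gc}
\gamma_{\vec c}:=\min_{\vec a'}\left\{|\vec H^S\vec a|^2+|\vec a|^2-1\right\}=|\vec c|^2+\vec u_{\vec c}^\dagger\vec L_G^{-1}\vec u_{\vec c}.
\end{equation}
The vector $\vec u_{\vec c}$ is independent of $\vec L_G$, so Proposition \ref{prop:gauss} applies conditionally on it. Removing $d$ users per class changes $\Psi$ by $O(1/M)$ on compact sets.

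Up to the additive error, the supremum in that proposition may be restricted to a fixed compact set of $\vec q$. We may also round each $\ln q_k$ up to a multiple of $1/M$. This preserves the lower-tail constraint, changes $M\Psi$ by $O(1)$, and leaves polynomially many values. Hence the supremum commutes with the expectation over $\vec u_{\vec c}$, up to a polynomial factor. We conclude that, for fixed $d$ and large $M$, each of
\begin{equation}\label{eq:equiv}
\sup_{\vec c}\prob(\gamma_{\vec c}\le x)\qquad\text{and}\qquad\overline P_d(x)
\end{equation}
is at most $e^{\eps M}$ times the other plus $e^{-M/\eps}$.

{\em Upper bound.}
Put $\phi(\vec a)=x+1-|\vec a|^2$. By (\ref{eq:mmse}), $\gamma\le x$ if and only if $|\vec H\vec a|^2\le\phi(\vec a)$ for some $\vec a$ with $a_0=1$. Any such $\vec a$ has $|\vec a|^2\le x+1$. Take $\delta$ from Lemma \ref{lem:replace} and let $d=\lceil x/\delta^2\rceil$. At most $d$ interferers have $|a_j|>\delta$. So $\vec a$ belongs to
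\[
\cA_S=\left\{\vec a:a_0=1,\ |\vec a|^2\le x+1,\ |a_j|\le\delta\text{ for }j\notin S\right\}
\]
for one of polynomially many sets $S$ as above. All of them give the same probability, since users of one class are exchangeable.

Apply Lemma \ref{lem:replace}(a) to $\cA_S$. On the grid $\cA_S^\eta$ the vector $\vec c$ takes polynomially many values. Therefore
\[
\prob(\gamma\le x)\le M^{O(1)}\Big[e^{\eps M}\sup_{\vec c}\prob(\gamma_{\vec c}\le x+\eps)+e^{-M/\eps}\Big].
\]
Together with (\ref{eq:equiv}) this is the upper bound.

{\em Lower bound.}
Fix any $d$ and $\vec c$. The minimizer in (\ref{eq:gc}) is $\vec a'=-\vec H_G^\dagger\vec L_G^{-1}\vec u_{\vec c}$, and $|\vec c|^2+|\vec a'|^2\le x$ when $\gamma_{\vec c}\le x$. Multiply the block of each class in $\vec H_G$ on the right by an independent Haar unitary, or orthogonal, matrix. This preserves the law of $\vec H_G$ and the value of $\vec L_G$, and it rotates each block of $\vec a'$ uniformly.

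The largest coordinate of a uniform unit vector tends to zero in probability. So for large $M$, uniformly in $\vec c$, the minimizer lies in $\cA_S$ with probability at least $1/2$ given $\gamma_{\vec c}\le x$. Lemma \ref{lem:replace}(a), in the direction from $\vec H^S$ to $\vec H$, gives
\[
\tfrac12\prob(\gamma_{\vec c}\le x)\le e^{\eps M}\prob(\gamma\le x+\eps)+e^{-M/\eps}.
\]
Together with (\ref{eq:equiv}) this is the lower bound.

{\em Condition (C2).}
For sub-Gaussian entries there is a constant $C_\eps$ such that $\|\vec G\|\le C_\eps\sqrt M$ outside an event of probability $e^{-3M/\eps}$ \cite{Vershynin}. Replace the $\vec A_k$ by banded matrices within distance $\eta$. When the norm bound holds, $\|\vec H\|$ is bounded and $\vec H$ changes by $O(\eta)$ in norm. So $\gamma$ changes by $O(\eta)$.

The same is true of $\vec u_{\vec c}^\dagger\vec T(\vec q)\vec u_{\vec c}$ and $\Psi(\vec q)$ when $|\vec c|$ is bounded and $\vec q$ lies in a fixed compact set. The constants do not depend on $d$. Other $\vec c$ contribute nothing to (\ref{eq:Pbar}), and other $\vec q$ contribute only to the additive error. For small $\eta$, the theorem for the banded matrices therefore implies the theorem for the original ones. \qed

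\section{Proof of Proposition \ref{prop:limit}}
\label{app:limit}

For a clustered array, $\vec u_{\vec c}^\dagger\vec T(\vec q)\vec u_{\vec c}$ is $b/M$ times a sum of $\lfloor M/b\rfloor$ independent copies of $Y_{\vec c,\vec q}$. Also $\Psi\to\psi$ uniformly on compact sets. Chernoff's bound estimates the probability in (\ref{eq:Pbar}) from above, uniformly in $d$, $\vec c$ and $\vec q$. Cram\'er's theorem \cite[Th.~2.2.3]{DZ} estimates it from below for each fixed choice. Theorem \ref{th:main} thus gives, for every $\eta\in(0,x)$,
\begin{equation}\label{eq:sandwich}
E_b(x+\eta)\le\liminf_{M\to\infty}-\frac1M\ln\prob(\gamma\le x)\le\limsup_{M\to\infty}-\frac1M\ln\prob(\gamma\le x)\le E_b(x-\eta).
\end{equation}
This does not use positive definiteness.

{\em Part 1.}
Taking $\vec c=0$ and $\vec q$ large shows that $E_b(x)<\infty$. It remains to prove continuity at $x$. Take a nearly optimal triple $(\vec c,\vec q,\nu)$ for $E_b(x+\eta)$, with $\nu$ as in (\ref{eq:cramer}). Its cost is at most $E_b(x)+1$, so $\vec q$ lies in a fixed compact set and $D(\nu\|\prob)$ is bounded. Given a small $\theta>0$, we modify the triple in three steps.

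First, condition $\nu$ on $|\vec B_0\vec g_0|\le C$. By the inequality $\nu(\Omega)\ln(1/\prob(\Omega))\le D(\nu\|\prob)+\ln2$, we can choose $C=C(\theta,x)$ so that the discarded mass is at most $\theta$. The mean of $Y_{\vec c,\vec q}$ grows by at most a factor $1/(1-\theta)$. The relative entropy becomes at most $(D(\nu\|\prob)+h(\theta))/(1-\theta)$, where $h$ is the binary entropy.

Second, replace $\vec c$ by $(1-\alpha)\vec c$, where $0<\alpha\le\theta$. The combined channel vector in $Y_{\vec c,\vec q}$ becomes $1-\alpha$ times its old value plus $\alpha\vec B_0\vec g_0$. So $Y$ is replaced by at most $(1+\theta)Y+(1+1/\theta)\alpha^2C^2$.

Third, multiply $\vec q$ by $1+O(\theta)$, so that $\vec T_b(\vec q)$ is replaced by at most $\frac{(1-\theta)^2}{1+\theta}\vec T_b(\vec q)$. This is possible because $\sum_kq_k\vec B_k\vec B_k^\dagger$ is uniformly positive definite on the compact set.

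The total cost has increased by an amount that tends to zero with $\theta$. The new triple satisfies
\[
|\vec c|^2+\ex_\nu Y_{\vec c,\vec q}\le(1-\alpha)(x+\eta)+(1+1/\theta)\alpha^2C^2 .
\]
The right side is below $x-\eta$ if we choose first $\alpha$ and then $\eta$ small. Hence $E_b(x-\eta)-E_b(x+\eta)\to0$ as $\eta\to0$.

{\em Part 2.}
The Toeplitz matrices and their clustered versions are $m$-banded, have a common norm bound, and differ in at most $2mM/b+b$ rows. For all large $b$, Lemma \ref{lem:replace}(b) therefore bounds the outage probability of either array at $x$ by $e^{\eps M}$ times that of the other at $x+\eps$, plus $e^{-M/\eps}$.

Let $e_-(x)\le e_+(x)$ be the lower and upper limits of $-M^{-1}\ln\prob(\gamma\le x)$ for the Toeplitz array. With (\ref{eq:sandwich}) we get, for $0<x'<x<x''$,
\[
e_+(x'')\le\liminf_{b\to\infty}E_b(x)\le\limsup_{b\to\infty}E_b(x)\le e_-(x').
\]
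The functions $e_\pm$ are monotone, so both are continuous at all but countably many $x$. At such an $x$, let $x'$ and $x''$ tend to $x$. \qed

\section{Proof of Proposition \ref{prop:zf}}
\label{app:zf}

We use two facts about an $M\times N'$ matrix $\vec Z$ with independent centered Gaussian entries of variance $1/M$, where $N'/M\to n<1$.

First, the squared distance from a fixed $\vec u$ to the range of $\vec Z$ is $\hat v|\vec u|^2$, where $\hat v$ has the law $\mathrm{Beta}(\kappa(M-N'),\kappa N')$. By Stirling's formula, $\hat v$ obeys a large deviation principle with rate $\Delta$.

Second, the smallest singular value satisfies
\begin{equation}\label{eq:smin}
\lim_{t\to0}\limsup_{M\to\infty}\frac1M\ln\prob(s_{min}(\vec Z)\le t)=-\infty .
\end{equation}
To see this, fix $\alpha>0$ with $(1+\alpha)n<1$. For small $t$, the event $\|\vec Z\|>t^{-\alpha}$ has probability at most $\exp(-cMt^{-2\alpha})$. Outside it, $s_{min}\le t$ implies $|\vec Z\vec a|\le2t$ at some point of a $t^{1+\alpha}$-net of the sphere. This has probability at most $(3t^{-1-\alpha})^{2\kappa N'}(Ct)^{2\kappa M}$, which proves (\ref{eq:smin}).

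The function $E_{zf}$ is finite, so nearly optimal values of $v$ stay in a compact subset of $(0,1)$. Scaling $v$ together with $x$ then shows that $E_{zf}$ is continuous.

{\em Upper bound.}
Suppose $\gamma_{zf}\le x$, and divide a minimizer by its coordinate of largest modulus. We obtain $\vec a$ with $|\vec H\vec a|^2\le x$, $\|\vec a\|_\infty=1$ and $a_j=1$ for some $j$. All users are exchangeable, so at the price of a factor $N+1$ we may assume $j=0$. We distinguish two cases, using a large constant $B_0$.

If $|\vec a|>B_0$, the unit vector $\vec a/|\vec a|$ has coordinates at most $1/B_0$ and energy at most $x/B_0^2$. Given $\eps_1<1/2$, apply Lemma \ref{lem:replace}(a) with $S$ empty, $B=1$, tolerance $\eps_1$ and $\phi\equiv\eps_1$. For large $B_0$ it bounds the probability of this case by
\[
e^{\eps_1M}\prob\left(s_{min}(\vec Z)^2\le8\eps_1\right)+e^{-M/\eps_1}.
\]
By (\ref{eq:smin}) we can fix $\eps_1$, and then $B_0$, so that this is $o(e^{-M(E_{zf}(x)+1)})$.

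If $|\vec a|\le B_0$, repeat the upper bound of Appendix \ref{app:main} with $\phi\equiv x$. Up to the errors there, the probability is at most $\sup_{\vec c}\prob(\hat v|\vec u_{\vec c}|^2\le x+\eps)$, with $\hat v$ independent of $\vec u_{\vec c}$. Discard a small neighborhood of $\hat v=0$ and split the remaining range into finitely many short intervals. Chernoff's bound on each interval gives at most $e^{-M(E_{zf}(x+2\eps)-o(1))}$, uniformly in $\vec c$.

{\em Lower bound.}
Fix $d$, $\vec c$ and $v$. By independence and Cram\'er's theorem, the event $\{\hat v\le v+\eps,\ |\vec u_{\vec c}|^2\le x/v+\eps\}$ has probability at least $e^{-M(\Delta(v)+\Lambda_{\vec c}(x/v)+o(1))}$. By (\ref{eq:smin}) this remains true if we also require $s_{min}(\vec Z)\ge t$ for a small fixed $t$.

On this event the least squares coefficients of the Gaussian users have norm at most $|\vec u_{\vec c}|/t$. The event is invariant under right rotations of $\vec Z$. As in Appendix \ref{app:main}, these coefficients are therefore all at most $\delta$ with conditional probability at least $1/2$. Lemma \ref{lem:replace}(a) transfers the bound to $\prob(\gamma_{zf}\le x+O(\eps))$. Continuity of $E_{zf}$ completes both bounds. \qed

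\section{Proof of Proposition \ref{prop:upper}}
\label{app:upper}

Condition on $\vec h_0$, whose coordinates are $O(M^{-1/2})$. We compare with Gaussian interferers, uniformly in $\vec h_0$. We have
\[
\gamma=\max_{\vec w}\left\{2\Re\,\vec h_0^\dagger\vec w-|\vec w|^2-|\vec H_0^\dagger\vec w|^2\right\},
\]
and the maximizer $\vec L^{-1}\vec h_0$ has bounded norm. So $\{\gamma\ge x\}$ is an event of the type in Lemma \ref{lem:replace} for the matrix $\vec H_0^\dagger$, with $\phi(\vec w)=2\Re\,\vec h_0^\dagger\vec w-|\vec w|^2-x$. The antennas now play the role of the users.

{\em Upper bound.}
As in Appendix \ref{app:main}, we may fix a set $S$ of antennas of bounded size and the restriction $\vec c$ of $\vec w$ to $S$. We may also replace the other rows of $\vec H_0$ by a Gaussian matrix $\vec Z$ with the same variance. The rows in $S$ contribute a vector $\vec v$, independent of $\vec Z$, to $\vec H_0^\dagger\vec w$. Their contribution to $\phi$ is at most $O(M^{-1/2})$.

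Let $\vec h'$ be the restriction of $\vec h_0$ to the other antennas. If $\vec h'=0$, the resulting event is empty for small $\eps$. Otherwise put $\vec e=\vec h'/|\vec h'|$, write the rest of $\vec w$ as $\alpha\vec e+\vec w'$ with $\vec w'\perp\vec e$, and optimize over $\vec w'$. The event implies that, for some bounded $\alpha$,
\begin{equation}\label{eq:and}
(\vec v+\alpha\vec Z^\dagger\vec e)^\dagger\vec Q\,(\vec v+\alpha\vec Z^\dagger\vec e)\le2|\vec h'|\Re\alpha-|\alpha|^2-x+2\eps,
\end{equation}
where $\vec Q=(\vec I+\vec Z^\dagger(\vec I-\vec e\vec e^\dagger)\vec Z)^{-1}$. The Gaussian vector $\vec Z^\dagger\vec e$ is independent of $(\vec v,\vec Q)$. Its norm exceeds $M$ with superexponentially small probability. At the price of another $\eps$, we may thus restrict $\alpha$ to a grid of mesh $M^{-2}$.

For each fixed $\alpha$, Anderson's inequality shows that setting $\vec v=0$ can only increase the probability of (\ref{eq:and}). With $\vec v=0$ the event implies $\vec h'^\dagger(\vec I+\vec Z\vec Z^\dagger)^{-1}\vec h'\ge x-3\eps$. Proposition \ref{prop:gauss} applies to this event, and $|\vec h'|\le|\vec h_0|$.

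{\em Lower bound.}
For Gaussian interferers write $\vec L^{-1}\vec h_0=\alpha\vec h_0+\vec w'$, with $0\le\alpha\le1$ and $\vec w'\perp\vec h_0$. Rotations that fix $\vec h_0$ preserve $\gamma$ and the law of $\vec H_0$. So, given $\gamma$, the direction of $\vec w'$ is uniform in $\vec h_0^\perp$. All coordinates of the maximizer are then at most $\delta$ with conditional probability at least $1/2$. Lemma \ref{lem:replace}(a) transfers the Gaussian lower bound to $\mu_1$.

By Proposition \ref{prop:gauss}, we have shown that $\prob(\gamma\ge x\,|\,\vec h_0)$ agrees with
\[
\sup\left\{e^{-M\psi(q)}:|\vec h_0|^2\ge x(1+\rho q)\right\}
\]
up to a factor $e^{\eps M}$, an additive term $e^{-M/\eps}$ and a shift of $x$ by $\eps$. Discretize $q$ and apply Cram\'er's theorem to $|\vec h_0|^2=\rho M^{-1}\sum_i|g_{i0}|^2$. This gives (\ref{eq:upper}) up to an arbitrarily small shift of $x$.

Finally, the right side of (\ref{eq:upper}) is continuous as a function into $[0,\infty]$. Indeed, a bounded cost confines $q$ to a compact subset of $(0,\infty)$, where a small change of $x$ can be offset by a small change of $q$. The shift can therefore be removed. \qed

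\end{document}
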